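# Sorting permutations with monotone stacks in series

Claude

*Autonomous unpublished manuscript*

## Introduction

Stacks connected in series are easy to define and difficult to analyze. One stack sorts exactly the 231-avoiding permutations [9], but a polynomial time test for two stacks was found only decades later, by Pierrot and Rossin [11]. A natural way to obtain more tractable devices is to forbid a pattern inside each stack. This approach was introduced by Cerbai, Claesson and Ferrari [7] and developed in Cerbai's thesis [5], for two stacks operated by a greedy rule. Here we keep the forbidden patterns, allow any number of stacks, and ask for optimal procedures, that is, procedures which sort whenever sorting is possible.

Forbidding 21 or 12, read from top to bottom, gives *increasing* and *decreasing* stacks. Two families of devices built from them have been studied.

The $I^k$*-machine* consists of $k$ increasing stacks in series. West [14] analyzed the right-greedy procedure for $k=2$. Atkinson, Murphy and Ruškuc [1] proved in 2002 that the left-greedy procedure is optimal for $k=2$. Smith [12] compared the two procedures for all $k$. Neither is optimal for three stacks (see also the survey [4]).

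The $D^kI$*-machine* consists of $k$ decreasing stacks followed by an increasing one. The case $k=1$ was solved by Smith [13]. Cerbai, Cioni and Ferrari [6] introduced the general device and found an optimal algorithm for $k=2$, leaving larger $k$ open.

To our knowledge, for both families and every $k\ge3$, the following question has remained unanswered.

> *Is there an efficient algorithm that sorts every permutation which the machine is able to sort?*

We answer it in all cases.

**Main Theorem.** *Fix $k\ge1$, and consider either the $I^k$-machine or the $D^kI$-machine.*

1. *If $k\le3$, there is an algorithm that decides whether a permutation of length $n$ is sortable, and sorts it if so, in time $O(n^5)$.*
2. *If $k\ge4$, deciding whether a permutation is sortable is NP-complete.*

Two principles used here have counterparts in [5]. First, the last stack can be traded for a pattern condition on its input. Second, entries lying at the bottom of a pattern-avoiding stack may be inert, so that the next block of the input is processed as if by an empty stack. In an increasing stack, *every* entry is inert with respect to the smaller ones. With three stacks, this yields a recursion on the largest entry, in the spirit of the classical solution of the Tower of Hanoi. With four stacks, it lets us store information in two piles without disturbing the computation carried out on top of them.

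The idea of running a computation along two interleaved monotone sequences has precedents in the work of Baker and Book [2] on machines with two pushdown stores, and in that of Jelínek and Kynčl [8] on pattern matching. Hardness results for a different problem, that of minimizing moves in complete networks of stacks, are due to König and Lübbecke [10].

The paper is organized as follows. In Section 1 we define the machines and relate the two families. In Section 2 we give the algorithm for three stacks. In Section 3 we prove hardness for four stacks and deduce the Main Theorem. Section 4 lists some open problems.

## 1. Preliminaries

Let $\pi=\pi_1\cdots\pi_n$ be a permutation, and let $\operatorname{pos}(x)$ be the position of the entry $x$. The *complement* of $\pi$ is obtained by replacing each $x$ with $n+1-x$. The permutation $\pi\oplus1$ is obtained by appending $n+1$. An *occurrence of 213* is a subsequence $m,a,c$ with $a<m<c$. Occurrences of other patterns are defined analogously.

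In a machine with $k$ stacks in series, a *move* does one of three things:

- it *reads* the next entry of the input, pushing it into stack 1;
- it takes the top entry of stack $j<k$ to stack $j+1$;
- it appends the top entry of stack $k$ to the output.

A *run* is a sequence of moves that brings every entry to the output and respects the restriction on each stack. It is a *sorting run* if its output is increasing, and $\pi$ is *sortable* if it has a sorting run. Every run has $(k+1)n$ moves, so sortability is in NP.

In the $I^k$-machine, a configuration is determined by the stack containing each entry, and the restriction takes a simple form.

**Remark 1.1.** An entry can enter or leave a stack precisely when that stack contains no smaller entry. Thus an entry is never obstructed by larger ones. In particular, the smallest entry in the stacks can always be taken to the output.

Given a run of the $I^k$-machine, let $t_j(x)$ be the index of the move that puts $x$ in stack $j$. Let $t_{k+1}(x)$ be the index of the move that outputs $x$. The next lemma says that an entry never overtakes a smaller one.

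**Lemma 1.2.** *Let $a<c$ and $j\le k$. If $t_j(a)<t_j(c)$, then $t_{i+1}(a)<t_i(c)$ for all $j\le i\le k$. In particular, this holds with $j=1$ if $a$ precedes $c$ in $\pi$, and then $a$ precedes $c$ in the output.*

*Proof.* The entry $a$ must leave stack $j$ before $c$ enters it. Hence $t_{j+1}(a)<t_j(c)<t_{j+1}(c)$, and we conclude by induction. ∎

**Example 1.3.** Consider $2541673$ and $k=3$. If every entry advances as soon as it can, then 4 is placed on top of 5 in stack 2. After 1 and 2 are output, 4 moves to stack 3 and blocks 5. Then 6 cannot leave stack 1, and 7 cannot be read. If instead 4 waits in stack 1, then 5 and 4 can both reach stack 3, and the permutation is sorted.

We say that $\pi$ is $k$*-admissible* if some run of the $I^k$-machine on $\pi$ has an output that avoids 213.

**Lemma 1.4.** *Let $\pi$ be a permutation.*

1. *$\pi$ is $D^kI$-sortable if and only if its complement is $k$-admissible.*
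2. *$\pi$ is $I^k$-sortable if and only if $\pi\oplus1$ is $k$-admissible.*

*Proof.* 1. By Knuth's theorem [9], one increasing stack can sort a sequence if and only if the sequence avoids 231. So $\pi$ is $D^kI$-sortable if and only if $k$ decreasing stacks can turn it into a 231-avoiding permutation. Complementation exchanges decreasing and increasing stacks, and takes 231 to 213.

2. By Lemma 1.2, the output of any run on $\pi\oplus1$ ends with $n+1$. Such an output avoids 213 if and only if it is increasing. Finally, $\pi\oplus1$ is sortable if and only if $\pi$ is. ∎

**Lemma 1.5.** *Let $\pi'=\pi_1\,(2n)\,\pi_2\,(2n-1)\cdots\pi_n\,(n+1)$. Then $\pi$ is $I^k$-sortable if and only if $\pi'$ is $I^{k+1}$-sortable.*

*Proof.* In any run on $\pi'$, the entry $\pi_i$ leaves stack 1 before the following entry is read. So the entries of $\pi$ reach stack 2 in their original order, and in a sorting run they are sorted by the last $k$ stacks.

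Conversely, keep $2n,\dots,n+1$ in stack 1, sort $\pi$ with the other stacks, and then output $n+1,\dots,2n$. ∎

## 2. The $I^3$- and $D^3I$-machines

By Lemma 1.4, it is enough to recognize 3-admissible permutations. We first show that the moment at which each entry leaves the machine can be fixed in advance.

### 2.1 Prescribing the output

*Time* $r$ is the period in which exactly $r$ entries have been read. For an entry $x$, define the following two numbers.

- $\operatorname{hold}(x)$ is the maximum of $\operatorname{pos}(x)$ and of all $p$ such that $\pi_p<x<\pi_q$ for some $q>p$.
- $\operatorname{exit}(x)$ is the least $r\ge\operatorname{pos}(x)$ such that every entry $m\le x$ with $\operatorname{pos}(m)\le r$ satisfies $\operatorname{hold}(m)\le r$.

Note that $r=n$ always meets the last condition. We say that $x$ is *live* at time $r$ if $\operatorname{pos}(x)\le r<\operatorname{exit}(x)$. Two properties follow directly from the definitions.

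**(P1)** If $x$ is live at time $r$, then some $m\le x$ satisfies $\operatorname{pos}(m)\le r<\operatorname{hold}(m)$.

**(P2)** If $m<x$ and $\operatorname{pos}(m)\le\operatorname{exit}(x)$, then $\operatorname{exit}(m)\le\operatorname{exit}(x)$.

**Lemma 2.1.** *Let $\rho$ list the entries by increasing value of $\operatorname{exit}$, with ties in increasing order. Then $\rho$ avoids 213.*

*Proof.* Suppose, for a contradiction, that $m,a,c$ is an occurrence of 213 in $\rho$, and choose one with $\operatorname{pos}(a)$ minimal. Since $a<m$ and $a$ follows $m$ in $\rho$, property (P2) gives
$$\operatorname{pos}(a)>\operatorname{exit}(m)\ge\operatorname{hold}(m).$$
Hence all entries after $a$ in $\pi$ are smaller than $m$. In particular,
$$\operatorname{pos}(c)<\operatorname{pos}(a)\le\operatorname{exit}(a)\le\operatorname{exit}(c),$$
so $c$ is live at time $r=\operatorname{pos}(a)-1$.

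By (P1), some $a'\le c$ satisfies $\operatorname{pos}(a')\le r<\operatorname{hold}(a')$. Then an entry larger than $a'$ occurs after $a$ in $\pi$, and so $a'<m$.

Since $\operatorname{hold}(a')>r\ge\operatorname{exit}(m)$, the definition of $\operatorname{exit}(m)$ forces $\operatorname{pos}(a')>\operatorname{exit}(m)$. Thus $a'$ follows $m$ in $\rho$. On the other hand, $a'$ precedes $c$ in $\rho$ by (P2). So $m,a',c$ is an occurrence of 213 with $\operatorname{pos}(a')<\operatorname{pos}(a)$, a contradiction. ∎

**Definition 2.2.** The *game* on $\pi$ with $k$ stacks is defined as follows. A *state* at time $r$ assigns a stack to each live entry. There are two operations.

- A *shift* takes an entry from stack $j<k$ to stack $j+1$. It is allowed if neither stack contains a smaller entry.
- A *read* advances the time from $r$ to $r+1$. It is allowed if stack 1 contains no entry smaller than $\pi_{r+1}$. It puts $\pi_{r+1}$ in stack 1, and then discards every entry $x$ with $\operatorname{exit}(x)=r+1$.

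The game is *won* if time $n$ is reached from time 0.

**Proposition 2.3.** *A permutation is $k$-admissible if and only if its game with $k$ stacks can be won.*

*Proof.* Consider a winning play. By (P2), the entries discarded by a read are smaller than all the entries that remain live. By Remark 1.1, the machine can output them in increasing order. We obtain a run with output $\rho$, which avoids 213 by Lemma 2.1.

Conversely, fix a run whose output avoids 213. Say that $x$ is *watched* at time $r$ if it is live and some larger entry is still unread. We claim that, in the run, $x$ is then inside the stacks throughout time $r$.

Take $m\le x$ as in (P1), and let $p=\operatorname{hold}(m)>r$. There is $q>p$ with $\pi_p<m<\pi_q$. By Lemma 1.2, $\pi_p$ is output before $\pi_q$. To avoid 213, $m$ must be output after $\pi_p$, hence after time $r$. This proves the claim if $x=m$.

If $x>m$, let $c>x$ be unread. Then $m$ is output before $c$, again by Lemma 1.2. To avoid 213, $x$ must be output after $m$. The claim follows.

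Now play the game by copying all the reads of the run, and copying a move between two stacks only when the moving entry is watched. An entry is watched during an initial part of its life. So every watched entry occupies the same stack in the game as in the run. Moreover, if $c$ is watched or is about to be read, then all smaller live entries are watched. Therefore every copied operation is allowed, and the game is won. ∎

### 2.2 A recursion on the largest entry

Let $k=3$. When an entry is shifted from stack 1 to stack 2, all smaller live entries must be in stack 3. When it is shifted from stack 2 to stack 3, they must all be in stack 1. In both cases, their state is completely determined.

For $0\le c\le n$, the $c$*-game* is the game in which entries larger than $c$ are not stored. Reading such an entry still requires stack 1 to contain no smaller stored entry. Live entries are defined as before, in terms of the whole of $\pi$.

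For $j\in\{1,3\}$, let $[r,j]$ be the state at time $r$ in which all the stored live entries are in stack $j$. For $r\le r'$, let $R_c(r,j;r',j')$ be the statement that $[r',j']$ can be reached from $[r,j]$ in the $c$-game. Clearly $R_0$ is always true.

An *itinerary* of $c$ from $[r,j]$ to $[r',j']$ is a list of at most two shifts of $c$, at specified times between $r$ and $r'$, that is legal when smaller entries are disregarded. Explicitly:

- $c$ starts in stack $j$ if it is live at time $r$;
- it is shifted only while it is live, and only from the stack that it occupies;
- it is not in stack 1 when a larger entry is read;
- it ends in stack $j'$ if it is live at time $r'$.

The *checkpoints* of the itinerary are, in order:

- the state $[r,j]$;
- the state $[s,3]$, if $c$ is shifted to stack 2 at time $s$;
- the state $[s',1]$, if $c$ is shifted to stack 3 at time $s'$;
- the state $[r',j']$.

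**Lemma 2.4.** *For $c\ge1$, the statement $R_c(r,j;r',j')$ holds if and only if $c$ has an itinerary from $[r,j]$ to $[r',j']$ such that $R_{c-1}$ holds between every two consecutive checkpoints.*

*Proof.* Deleting $c$ from a play of the $c$-game gives a play of the $(c-1)$-game. As observed above, this play passes through the checkpoints of the itinerary followed by $c$.

Conversely, concatenate plays of the $(c-1)$-game between consecutive checkpoints, and insert the shifts of $c$ at the checkpoints. These shifts are allowed by the definition of the checkpoints. The presence of $c$ does not obstruct any smaller entry, and the itinerary ensures that it does not obstruct the reading of a larger one. ∎

**Theorem 2.5.** *Sortability by the $I^3$-machine and by the $D^3I$-machine can be decided in time $O(n^5)$. A sorting run, if there is one, can be found within the same bound.*

*Proof.* By Lemma 1.4 and Proposition 2.3, it suffices to compute $R_n(0,1;n,1)$. We tabulate $R_0,R_1,\dots,R_n$ using Lemma 2.4.

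There are $O(n^3)$ statements, each with $O(n^2)$ candidate itineraries. A candidate can be tested in constant time, after computing $\operatorname{exit}(c)$ and, for each time, the position of the next entry larger than $c$.

Recording one successful itinerary for each true statement gives a winning play. The proofs of Proposition 2.3 and Lemma 1.4 turn it into a sorting run. ∎

The same recursion covers the known case $k=2$, where a shift requires that no smaller entry is live. For $k=1$ the game involves no choices.

## 3. The $I^4$-machine

With four stacks, a move no longer determines the state of the smaller entries. We use this freedom to encode a satisfiability problem.

### 3.1 Queue programs

**Definition 3.1.** A *queue program* is a sequence of *gates* acting on a queue of *wires*. The queue is empty at the beginning and at the end. Each gate removes its *inputs* from the front of the queue and appends new wires, its *outputs*, to the back. A *solution* declares each wire *on* or *off*, subject to one condition for each gate. There are three kinds of gates.

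- A *source* has no input and one output. The output must be on.
- A *choice* has one input. Its outputs are divided into $m\ge1$ consecutive, possibly empty, *groups*. If the input is on, then some group must have all its wires on.
- A *conflict* has two inputs and no output. The inputs must not both be on.

We use the following result of de Berg and Khosravi.

**Theorem 3.2** ([3]). *Satisfiability is NP-complete for formulas in conjunctive normal form given with a drawing of the following kind. Each clause has at most three literals, all positive or all negative. Variables are disjoint segments of a horizontal line. Positive clauses lie above the line and negative clauses lie below it. Each clause is joined to its variables by vertical legs, and there are no crossings.*

**Proposition 3.3.** *It is NP-hard to decide whether a queue program has a solution.*

*Proof.* Call a choice with a single group, made of one wire, a *copy*. View the queue as a row of wires. We can apply a gate at any place of the row by copying the wires before that place, applying the gate, and copying the remaining wires.

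A chain of copies may be treated as a single wire. Indeed, in a solution we may give the whole chain the value of its first wire. This can only switch the last wire off, and switching off an input never violates a condition.

We use two compound operations.

- To *pick* $(n_1,\dots,n_m)$ is to apply a source and then a choice to its output. This inserts consecutive groups of sizes $n_1,\dots,n_m$ in the row, one of which must be entirely on.
- To *cancel* two adjacent segments of the row, of equal length, is to remove them by nested conflicts, starting from the middle. This matches each wire of one segment with a *partner* in the other.

Take a formula as in Theorem 3.2, and order the negative legs from left to right. The clauses form a noncrossing partition of these legs, so some clause has consecutive legs. Hence we can delete the clauses one at a time, in such a way that the legs of each are consecutive when it is deleted. The same holds for the positive legs. The program has three stages.

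1. Insert the negative clauses in the reverse of such an order, picking $(1,\dots,1)$ with one wire for each leg. The row now consists of the negative legs, in order.
2. For each variable, with $d$ negative and $e$ positive legs, pick $(d,e)$ immediately to the right of the place of its negative legs. Cancel the first group against those legs. The second groups now form the row of positive legs.
3. Delete the positive clauses in such an order. For each of them, pick $(1,\dots,1)$ immediately to the right of its legs, and cancel the new wires against the legs.

The program has polynomial size.

Suppose that the formula has a satisfying assignment. Switch on the output of every source, and switch on a leg exactly when its variable is false. Switch on the partner of a leg exactly when the leg is off. All the conditions are satisfied.

Conversely, given a solution, declare a variable true if its first group is entirely on. Each negative clause has a leg which is on. Its partner is off, so its variable is false. Each positive clause has a leg whose partner is on. That leg is off, so the second group of its variable is not entirely on, and the variable is true. ∎

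### 3.2 The permutation of a program

Let $G_1,\dots,G_r$ be a queue program. Number its wires $1,\dots,N$ in order of creation, which is also their order of removal. To each wire $w$ we associate six entries
$$y_w<x_w<z_w<X_w<Z_w<Y_w.$$
We call $x_w,z_w$ *low* and $X_w,Z_w$ *high*. To each gate $G$ we associate a word $B(G)$, its *block*.

- If $G$ is a source with output $w$, then
$$B(G)=X_w\,Z_w.$$

- Suppose that $G$ is a choice with input $w$. List its groups as $S_1,\dots,S_m$, from the last created to the first. Let $\overline S_i$ be the concatenation of the words $Z_\ell X_\ell$ for $\ell\in S_i$, by decreasing $\ell$. Then
$$B(G)=u_0\,z_w\;\;u_1\overline S_1v_1\;\;u_2\overline S_2v_2\;\cdots\;u_m\overline S_mv_m.$$
Here $u_m=x_w$, while $v_1<u_0<v_2<u_1<\dots<v_m<u_{m-1}$ are new entries, called *temporary*.

- If $G$ is a conflict with inputs $w-1$ and $w$, then
$$B(G)=s\,z_w\,x_w\,c\,b\,a\,v\;\;h\,h'\;\;z_{w-1}\,x_{w-1}\,e\,v'.$$
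Here $v<s<v'<a<b<c$ are new temporary entries, and $e<h<h'$ are new high entries.

The permutation of the program lists the blocks in reverse order:
$$\pi=B(G_r)\,B(G_{r-1})\cdots B(G_1)\;\;Y_1y_1\;Y_2y_2\cdots Y_Ny_N.$$

Values are assigned in increasing order as follows. First come the temporary entries, block by block, in the order in which the blocks appear in $\pi$. Then, for $g=1,\dots,r$ in turn, come the six entries of each output of $G_g$, by increasing wire number. If $G_g$ is a conflict, its entries $e,h,h'$ come at that point instead.

Since wires are removed in order of creation, we have the following properties.

**(V1)** Within a block, temporary entries are smaller than low entries, and low entries are smaller than high entries.

**(V2)** The low entries of a block are smaller than the low entries of the blocks to its left. The same holds for the high entries.

**(V3)** For each wire $w$, the entries $z_w,x_w$ precede $Z_w,X_w$ in $\pi$.

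**Example 3.4.** Two sources followed by a conflict form a program with no solution. Its permutation is
$$2\ 15\ 14\ 6\ 5\ 4\ 1\ 20\ 21\ 9\ 8\ 19\ 3\mid16\ 17\mid10\ 11\mid12\ 7\ 18\ 13.$$
By Proposition 3.6 below, four increasing stacks cannot sort it.

### 3.3 From runs to solutions

Fix a sorting run of the $I^4$-machine on $\pi$. Declare a wire $w$ to be on if $t_2(X_w)<t_2(Z_w)$. We will use repeatedly that no entry is output before all smaller entries have been read.

**Lemma 3.5.** *If $w$ is on, then $t_4(z_w)<t_3(x_w)$.*

*Proof.* By Lemma 1.2 we have $t_3(X_w)<t_2(Z_w)$. The same lemma, applied to the pairs $z_w<X_w$ and $Z_w<Y_w$, gives
$$t_4(z_w)<t_3(X_w)<t_2(Z_w)<t_1(Y_w)<t_1(y_w)<t_5(x_w).$$
So $x_w$ has not been output when $z_w$ moves from stack 3 to stack 4. Being smaller than $z_w$, it cannot be in either of these two stacks. Hence it has not yet reached stack 3. ∎

**Proposition 3.6.** *The above assignment is a solution of the program.*

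*Proof.* We consider each kind of gate.

*Source.* The entry $X_w$ precedes $Z_w$, so $w$ is on by Lemma 1.2.

*Choice.* Suppose, for a contradiction, that the input $w$ is on and that each group $S_i$ contains a wire $\ell$ which is off. For such a wire, $Z_\ell$ leaves stack 1 before $X_\ell$ does. Since $X_\ell<Z_\ell$, this happens before $X_\ell$ is read. The entry $u_i$ precedes $Z_\ell$ and is smaller, so
$$t_3(u_i)<t_2(Z_\ell)<t_1(X_\ell)<t_1(v_i)<t_5(u_{i-1})\qquad(1\le i\le m).\tag{1}$$

Let $T=t_4(z_w)$. We show by induction that $t_5(u_i)<T$ for all $i$. For $i=0$ this follows from Lemma 1.2. If $t_5(u_{i-1})<T$, then $t_3(u_i)<T$ by (1). Since $u_i<z_w$, the entry $u_i$ cannot be in stack 3 or 4 at move $T$. Therefore $t_5(u_i)<T$.

For $i=m$ we get $t_5(x_w)<t_4(z_w)$, which contradicts Lemma 3.5.

*Conflict.* Suppose, for a contradiction, that both inputs are on. Write $z,x,z',x'$ for $z_w,x_w,z_{w-1},x_{w-1}$. Lemmas 1.2 and 3.5 give
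$$t_1(v)<t_5(s)<t_4(z)<t_3(x)<t_2(h)<t_1(h')<t_1(v').$$
Thus, when $z$ enters stack 4, the entries $a,b,c$ have been read and have not been output. They are smaller than $z$, so they lie in stacks 1 and 2. Two of them, say $p<q$, are in the same stack. Then $p$ enters the following stack before $q$ does, and Lemma 1.2 yields
$$t_5(p)<t_4(q).$$

Next, $t_3(z')<t_4(z')<t_3(x')$ by Lemma 3.5. So $x'$ has not reached stack 3 when $z'$ leaves stack 2. It cannot be in stack 2 at that moment either, because $x'<z'$. Hence $t_3(z')<t_2(x')$. Applying Lemma 1.2 to the pairs $q<z'$ and $x'<e$, we obtain
$$t_5(p)<t_4(q)<t_3(z')<t_2(x')<t_1(e)<t_1(v').$$
This is impossible, since $v'<p$. ∎

### 3.4 From solutions to runs

**Proposition 3.7.** *If the program has a solution, then $\pi$ is $I^4$-sortable.*

*Proof.* Fix a solution. We process the blocks from left to right, so that the following conditions hold at the end of each block.

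1. All the temporary entries read so far have been output.
2. All the high entries read so far are in stacks 1 and 2. Those of a wire which is off are in stack 2.
3. All the low entries read so far are in stacks 3 and 4. If $w$ is on and $z_w$ has been read, then $z_w$ is in stack 4.

While processing a block, we never move a high entry beyond stack 2. By (V1), (V2) and Remark 1.1, the entries left by previous blocks are then inert. We may therefore process each block as if the stacks were empty.

We write $x\to j$ to mean that $x$ is read, if necessary, and is moved until it reaches stack $j$.

*Source.* Perform $X_w\to2$ and $Z_w\to1$. The conditions hold because $w$ is on.

*Choice.* If the input $w$ is on, call one of the groups which are entirely on *special*. If $w$ is off, no group is special.

Start with $u_0\to4$ and $z_w\to3$. For $i=1,\dots,m$, round $i$ begins with $u_{i-1}$ on top of stack 4 and proceeds as follows.

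- If $S_i$ is not special, perform $u_i\to3$. Read the decreasing word $\overline S_i$. Move an entry at once to stack 2 if its wire is off, and leave it in stack 1 otherwise. Read $v_i$, output $v_i$ and $u_{i-1}$, and perform $u_i\to4$.
- If $S_i$ is special, perform $u_i\to2$ and read $\overline S_i$ into stack 1. Read $v_i$, and output $v_i$ and $u_{i-1}$. Stacks 3 and 4 now contain nothing smaller than $z_w$, so we can perform $z_w\to4$ and then $u_i\to4$.

At the end, $x_w=u_m$ is in stack 4. The entry $z_w$ is in stack 4 if $w$ is on, and in stack 3 otherwise.

*Conflict.* With $z,x,z',x'$ as in the previous proof, perform the moves of the appropriate column, from top to bottom. Each move is allowed by Remark 1.1.

| $w$ is off | $w$ is on (so $w-1$ is off) |
|---|---|
| $s\to4,\ z\to3,\ x\to3$ | $s\to4,\ z\to3,\ x\to2$ |
| $c\to3,\ b\to2,\ a\to1$ | $c\to2,\ b\to1,\ a\to1$ |
| read $v$; output $v,s$ | read $v$; output $v,s$ |
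| $c\to4,\ b\to4,\ a\to4$ | $z\to4,\ c\to4,\ x\to3,\ a\to4,\ b\to3$ |
| $h\to2,\ h'\to1$ | $h\to2,\ h'\to1$ |
| $z'\to3,\ x'\to2,\ e\to1$ | $z'\to2,\ x'\to2,\ e\to1$ |
| read $v'$; output $v',a,b,c$ | read $v'$; output $v',a,b,c$ |
| $z'\to4,\ x'\to4$ | $x'\to4,\ z'\to3$ |

The first column leaves $z'$ in stack 4, and the second leaves $z$ in stack 4. In both cases conditions 1–3 hold.

It remains to process $Y_1y_1\cdots Y_Ny_N$. Suppose that $Y_w$ is the next entry of the input and that all entries smaller than $y_w$ have been output. Then $x_w<z_w<X_w<Z_w$ are the four smallest entries in the stacks.

If $w$ is off, none of them is in stack 1. If $w$ is on, then $z_w$ is in stack 4, and we perform $x_w\to4$, $X_w\to3$ and $Z_w\to2$, skipping any move already made.

In either case we can read $Y_w$ and then $y_w$. We then output, in increasing order, all the entries smaller than $y_{w+1}$, or all the remaining entries if $w=N$. This completes a sorting run. ∎

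**Theorem 3.8.** *For every fixed $k\ge4$, sortability by the $I^k$-machine and by the $D^kI$-machine is NP-complete.*

*Proof.* Both problems are in NP. Propositions 3.3, 3.6 and 3.7 give hardness for the $I^4$-machine, and Lemma 1.5 extends it to the $I^k$-machine for every $k\ge4$. By Lemma 1.4, a permutation $\pi$ is $I^k$-sortable if and only if the complement of $\pi\oplus1$ is $D^kI$-sortable. ∎

Theorems 2.5 and 3.8, together with the remark on $k\le2$, prove the Main Theorem.

Greedy procedures run in polynomial time, and so does a test for any fixed classical, barred or mesh pattern. The usual kinds of description are therefore ruled out.

**Corollary 3.9.** *Let $k\ge4$ and assume that $\mathrm P\ne\mathrm{NP}$. Then the $I^k$-sortable permutations are not characterized by avoiding finitely many classical, barred or mesh patterns. Nor are they the permutations sorted by any fixed series of right-greedy stacks with finitely many forbidden patterns. The same holds for the $D^kI$-sortable permutations.*

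## 4. Open problems

The recursion of Section 2 finds one sorting run among many, so it does not count the sortable permutations.

**Open Problem 4.1.** Enumerate the $I^3$-sortable and the $D^3I$-sortable permutations.

Every word in the letters $I$ and $D$ describes a series of monotone stacks. Our results cover the words $I^k$ and $D^kI$.

**Open Problem 4.2.** For which words is sortability NP-complete?

Finally, both of our proofs rely on an entry being inert with respect to all smaller ones. This fails for longer forbidden patterns.

**Open Problem 4.3.** Given a pattern $\sigma$ of length at least three, determine for which $k$ it is NP-complete to decide sortability by $k$ $\sigma$-avoiding stacks followed by an increasing one.
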